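\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}

\begin{document}

\title{The Long-Run Cost of Learning from Luck}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Upside-down reinforcement learning, goal-conditioned supervised learning and online decision transformers all retrain an agent to imitate its own past behavior, treating whatever outcome occurred as the intended one. In a noisy environment, this procedure credits actions with outcomes that were due to luck. \v{S}trupl et al.\ (2025) left open whether, in general, its long-run behavior is continuous at deterministic environments. This paper settles the problem. The goal-reaching objective is always continuous, with a loss that is linear in the noise. The limiting policies and values can be discontinuous. I also characterize the role of the number of commands. When the agent conditions on its current state, arbitrarily small noise can turn a nearly optimal policy into one that almost always fails, provided there are enough commands. When it conditions on its history, the long-run average loss is at most twice the noise per episode, for any number of commands, and the factor two is sharp.
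\end{abstract}

\newpage

\section{Introduction}

An agent that fails at one task has often accomplished another. A robot that was sent to the office and ended up in the kitchen has produced a demonstration of how to reach the kitchen. A popular family of learning algorithms is built on this observation. The agent acts, relabels each piece of its experience with the outcome that it actually reached, and fits a new policy to the relabeled data by supervised learning. It then acts again. Upside-down reinforcement learning (Schmidhuber (2019)), goal-conditioned supervised learning (Ghosh et al.\ (2021)) and online decision transformers (Zheng et al.\ (2022)) all follow this pattern. I refer to it as \textit{hindsight learning}.

Hindsight learning treats the actions that \textit{accompanied} an outcome as actions that \textit{bring it about}. The inference is sound in a deterministic environment. In a stochastic one it is not, because a poor action can be followed by a lucky transition. The algorithms are nevertheless used in noisy environments, on the grounds that a little noise should do little harm.

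This reasoning is plausible for a single round of training. It is less clear when training is repeated indefinitely, because each round's errors enter the next round's data. \v{S}trupl et al.\ (2025) made the issue precise, as a question of continuity with respect to the transition kernel at a deterministic kernel. They proved continuity after any fixed number of rounds. For the limit of infinitely many rounds, they proved it in two special cases: when the support of the initial distribution is rich enough, and when the optimal policy is unique. They also treated a regularized variant. They left the general case open. It includes ordinary navigation problems, in which the agent starts at a fixed location and has several routes to its goal.

The problem has two parts, and I show that they have opposite answers. The agent's overall probability of success is always continuous in the long run. Its policy need not be.\bigskip

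\noindent\textit{Example 1.1}

\noindent A robot is sent to the kitchen or to the office, with equal probability. It first chooses a corridor. The left corridor leads to the kitchen for sure. The right corridor has two doors. The first door leads to the kitchen, but jams with probability $\delta$. The second leads to the office, but diverts the robot to the kitchen with probability $\delta$.

When $\delta=0$, one round of training teaches the robot that if it is in the right corridor and wants the kitchen, it should take the first door. Now let $\delta>0$. The first door is slightly less reliable than the left corridor, so it gradually falls out of use. The second door stays in use, because trips to the office require it, and some of these trips end in the kitchen. Eventually they account for nearly all arrivals at the kitchen through the right corridor. The robot then takes the wrong door with probability close to one, however small $\delta$ is. On the other hand, the error is cheap, because a robot that wants the kitchen seldom enters the right corridor. $\square$\bigskip

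The last observation is the key to the positive results. Luck can dominate the data only where deliberate successes are rare. But the agent generates its own data: a command that is issued often and executed well supplies the very observations that protect it in the next round. Section 3 turns this feedback into an inequality. It implies that once the per-step noise $\delta$ is below an explicit threshold, the loss in \textit{every} round after the first is at most $3W\delta$, where $W$ is the maximal number of training examples per episode. No assumption on the support of the initial distribution or on the set of optimal policies is needed.

Section 4 shows the limits of this protection. With $K$ commands, a fixed horizon and a good initial policy, the worst-case long-run loss is of order $\min\{1,K\delta\}$. In particular, for any small $\delta$ there is a two-step problem in which the success probability starts above $1-2\delta$ and ends at no more than $4\delta$. Luck is scarce in every round, but it can ruin the commands one at a time.

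Section 5 traces this collapse to the variables on which the agent conditions. Suppose that it learns from the same examples, but conditions on the history of the episode instead of the current state. Then its long-run average loss is at most $2\varepsilon$, where $\varepsilon=1-(1-\delta)^N$ and $N$ is the horizon. This holds for any number of commands and any positive initial policy, and the factor $2$ cannot be reduced. The same procedure has a tight guarantee in arbitrary stochastic environments, including those that are far from deterministic.

\section{A Model}

I use the framework of \v{S}trupl et al.\ (2025). Let $S$, $A$ and $G$ be finite sets of \textit{states}, \textit{actions} and \textit{goals}. A function $\rho:S\rightarrow G$ specifies the goal that each state fulfills. The transition kernel is $\lambda(s'\mid s,a)$. Fix a maximal horizon $N$. A \textit{triple} $x=(s,h,g)$, where $0\leq h\leq N$, describes an agent that is at state $s$ and has to fulfill the goal $g$ in exactly $h$ steps. Let $X_h$ be the set of triples with horizon $h$. A \textit{policy} $\pi$ assigns a distribution $\pi(\cdot\mid x)$ over actions to every triple with $h\geq1$. It is \textit{positive} if all these probabilities are positive.

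An \textit{episode} begins with a triple $c=(s_0,h,g)$, $h\geq 1$, drawn from a distribution $\mu$. The triples in the support of $\mu$ are called \textit{commands}. At each $t=0,\ldots,h-1$, the action $a_t$ is drawn from $\pi(\cdot\mid s_t,h-t,g)$ and the next state from $\lambda(\cdot\mid s_t,a_t)$. The episode \textit{succeeds} if $\rho(s_h)=g$. Let $V^{\pi}(x)$ be the probability of success from $x$, and let $V^{\ast}(x)$ be its maximum over policies. The \textit{goal-reaching objective} and its optimal value are
\[
J^{\pi}=\sum_c\mu(c)V^{\pi}(c),\qquad J^{\ast}=\sum_c\mu(c)V^{\ast}(c).
\]

A \textit{segment} of an episode is a pair of dates $(i,j)$ with $0\leq i<j\leq h$. Its \textit{label} is the triple $(s_i,j-i,\rho(s_j))$, and its \textit{first action} is $a_i$. There are three standard rules for retaining segments as training examples. The \textit{full} rule retains all of them. The \textit{trailing} rule retains those with $j=h$. The \textit{diagonal} rule retains those with $j=h$, but only in successful episodes. Let $W=N(N+1)/2$ under the full rule, and $W=N$ under the other two.

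\begin{definition}[Hindsight learning]
Given $\pi_n$, let $T_n(x,a)$ be the expected number of retained segments per episode that have label $x$ and first action $a$. Let $T_n(x)=\sum_aT_n(x,a)$. The next policy is
\begin{equation}
\pi_{n+1}(a\mid x)=\frac{T_n(x,a)}{T_n(x)} \label{update}
\end{equation}
if $T_n(x)>0$, and it is uniform at $x$ otherwise.
\end{definition}

This is the eUDRL recursion of \v{S}trupl et al.\ (2025). I write $V_n$ and $J_n$ for $V^{\pi_n}$ and $J^{\pi_n}$. The \textit{loss} in round $n$ is $L_n=J^{\ast}-J_n$.

\begin{definition}[Noise]
Fix a function $f:S\times A\rightarrow S$, called the skeleton, and let $\delta\in[0,1)$. The kernel $\lambda$ has noise $\delta$ if $\lambda(f(s,a)\mid s,a)\geq1-\delta$ for all $s,a$. A transition from $(s,a)$ to a state other than $f(s,a)$ is a slip.
\end{definition}

Throughout the paper,
\[
\varepsilon=1-(1-\delta)^N,\qquad \eta=W\delta.
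\]
An episode contains a slip with probability at most $\varepsilon$, and $\varepsilon\leq N\delta\leq\eta$.

Let $Y^{\pi}(x)$ be the success probability of $\pi$ when it is run in the skeleton, that is, with all transitions given by $f$. Write $Y_n=Y^{\pi_n}$. Thus, $Y_n$ evaluates in the skeleton a policy that was trained under $\lambda$. For $x=(s,h,g)$ with $h\geq1$, let $x^a=(f(s,a),h-1,g)$. Then
\begin{equation}
Y^{\pi}(x)=\sum_a\pi(a\mid x)Y^{\pi}(x^a),\qquad Y^{\pi}(s,0,g)=\mathbf{1}[\rho(s)=g]. \label{bellman}
\end{equation}
A triple $x$ is \textit{feasible} if $Y^{\pi}(x)=1$ for some $\pi$. Its optimal actions in the skeleton are then $O(x)=\{a\mid x^a\text{ is feasible}\}$. Let $F$ be the set of feasible commands. A feasible triple with $h\geq1$ is \textit{critical} if a positive policy visits it with positive probability in the skeleton, when commands are drawn from $\mu$.

Under $\lambda$, every slip-free trajectory keeps at least a fraction $1-\varepsilon$ of the probability that it has in the skeleton. Applying this to successful trajectories gives $V^{\pi}\geq(1-\varepsilon)Y^{\pi}$. Applying it to unsuccessful ones gives $V^{\ast}(c)\leq\varepsilon$ for $c\notin F$. Therefore,
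\begin{equation}
L_n\leq\varepsilon+(1-\varepsilon)\sum_{c\in F}\mu(c)\,(1-Y_n(c)). \label{loss}
\end{equation}

The open problem can now be stated. Fix $f$, $\mu$ and a positive $\pi_0$, and let $\lambda$ approach the skeleton, so that $\delta\rightarrow0$.

\begin{description}
\item[Continuity of the objective.] Does $\limsup_nL_n$ tend to $0$?
\item[Continuity of the policy.] Does $\liminf_n\pi_n(O(x)\mid x)$ tend to $1$ at every critical $x$?
\end{description}

\noindent The second property disregards how probability is divided among optimal actions. This is what \v{S}trupl et al.\ call \textit{relative} continuity.\bigskip

\noindent\textit{Comment: Returns as goals}. The model covers algorithms that condition on a desired return. One adds the accumulated reward to the state, and lets $\rho$ read this component.

\section{Analysis: Small Noise}

This section answers both questions. Unless stated otherwise, the results hold under each of the three retention rules. I begin with a bound on the errors of the new policy, weighted by the successes of the old one.

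\begin{lemma}
\label{flow}For every $n\geq0$,
\begin{equation}
\sum_c\mu(c)V_n(c)\,(1-Y_{n+1}(c))\leq\eta. \label{main}
\end{equation}
Moreover, $T_n(x)(1-Y_{n+1}(x))\leq\eta$ for every triple $x$ with a positive horizon.
\end{lemma}

\begin{proof}
Denote $d=1-Y_{n+1}$. Let $U(x,a)$ be the part of $T_n(x,a)$ that comes from segments whose first transition is not a slip. Let $B(x)=T_n(x)-\sum_aU(x,a)$. Given the command, at most $W$ pairs $(i,j)$ are eligible for retention, and each begins with a slip with probability at most $\delta$. Hence, $\sum_xB(x)\leq\eta$.

By (\ref{update}), (\ref{bellman}) and $d\leq1$,
\begin{equation}
T_n(x)d(x)=\sum_aT_n(x,a)d(x^a)\leq B(x)+\sum_aU(x,a)d(x^a). \label{onestep}
\end{equation}
This also holds, trivially, when $T_n(x)=0$. If $x\in X_1$ and $U(x,a)>0$, then $a$ fulfills the goal of $x$ without a slip, so $d(x^a)=0$. The last sum in (\ref{onestep}) therefore vanishes on $X_1$.

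Now take a retained segment $(i,j)$ of length at least two, with label $z$ and first action $a$, whose first transition is not a slip. Under each rule, $(i+1,j)$ is retained as well, and its label is $z^a$. The map $(i,j)\mapsto(i+1,j)$ is one-to-one, and its image contains no segment that starts at date $0$. In addition, a successful episode with command $x$ is itself a retained segment with label $x$, and it does start at date $0$. It follows that for every $x$ with a positive horizon,
\begin{equation}
\mu(x)V_n(x)+\sum_{(z,a):\,z^a=x}U(z,a)\leq T_n(x). \label{conserve}
\end{equation}

Define
\[
D_h=\sum_{x\in X_h}T_n(x)d(x),\quad C_h=\sum_{x\in X_h}\mu(x)V_n(x)d(x),\quad B_h=\sum_{x\in X_h}B(x).
\]
Summing (\ref{onestep}) over $X_h$ and using (\ref{conserve}), we obtain $D_1\leq B_1$, and $D_h\leq B_h+D_{h-1}-C_{h-1}$ for $h\geq2$. By induction,
\[
D_h+\sum_{k<h}C_k\leq\sum_{k\leq h}B_k\leq\eta
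\]
for every $h$. All terms are non-negative, so the second claim follows. For the first, take $h=N$ and note that $C_N\leq D_N$ by (\ref{conserve}).
\end{proof}

The weight of a command in (\ref{main}) is endogenous. If the agent executes $c$ well in round $n$, the weight is large, and so the agent must execute $c$ well in round $n+1$. This argument can be iterated for every command that starts with enough weight. Let
\[
R=\{c\in F\mid\mu(c)Y_0(c)\leq5\eta\}
\]
be the set of feasible commands that do not.

\begin{proposition}
\label{objective}For every initial policy and every $n\geq2$,
\[
L_n\leq3\eta+\mu(R).
\]
In particular, let $\pi_0$ be positive, so that $\alpha=\min_{c\in F}\mu(c)Y_0(c)>0$.\footnote{If $F$ is empty, set $\alpha=1$.} If $\delta<\alpha/(5W)$, then $L_n\leq3W\delta$ for all $n\geq2$. Thus, the objective is continuous at every deterministic kernel.
\end{proposition}

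\begin{proof}
If $R=F$, the bound follows from (\ref{loss}). Otherwise, $\eta<1/5$, and hence $V_n\geq(1-\varepsilon)Y_n\geq\frac45Y_n$. Fix $c\in F\setminus R$. By Lemma \ref{flow},
\[
\tfrac45\,\mu(c)Y_n(c)\,(1-Y_{n+1}(c))\leq\eta.
\]
Since $\mu(c)Y_0(c)>5\eta$, we have $Y_1(c)\geq\frac34$. Since $\mu(c)>5\eta$, the inequality $Y_n(c)\geq\frac12$ implies $Y_{n+1}(c)\geq\frac12$. Therefore,
\begin{equation}
Y_n(c)\geq\tfrac12\quad\text{for all }c\in F\setminus R\text{ and }n\geq1. \label{half}
\end{equation}
Substituting $V_n(c)\geq(1-\varepsilon)/2$ in (\ref{main}) gives
\[
(1-\varepsilon)\sum_{c\in F\setminus R}\mu(c)(1-Y_{n+1}(c))\leq2\eta
\]
for every $n\geq1$. By (\ref{loss}), $L_{n+1}\leq\varepsilon+2\eta+\mu(R)\leq3\eta+\mu(R)$. Finally, $R$ is empty when $\delta<\alpha/(5W)$.
\end{proof}

The initial policy and the command distribution determine how small the noise has to be. Below that threshold, they do not enter the bound. The restriction to $n\geq2$ is necessary. To see why, suppose that there is a single one-step command, that one action fulfills it for sure, and that every other action fulfills it with probability $\delta$. If $\pi_0$ is uniform, then $Y_1=1/(1+(|A|-1)\delta)$, so $L_1$ is approximately $(|A|-1)\delta$ for small $\delta$. All later losses are at most $3\delta$. Repeated training removes the dependence on the quality of the initial data.

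The answer to the second question is negative.

\begin{proposition}
\label{policy}Consider the full or the trailing rule. There is a problem with two actions, two commands and $N=2$, a critical triple $x$, and for every $\delta\in(0,\frac12)$ a kernel with noise $\delta$, such that from every positive $\pi_0$,
\[
\pi_n(O(x)\mid x)\rightarrow0\quad\text{and}\quad V_n(x)\rightarrow\delta,
\]
whereas $V^{\ast}(x)=1-\delta$. The skeleton and $\mu$ do not depend on $\delta$.
\end{proposition}

\begin{proof}
I formalize Example 1.1. The states are $o$, $s_L$, $s_R$ and the absorbing states $g$, $g'$, $e$. The function $\rho$ is the identity. At $o$, action $1$ leads to $s_L$ and action $2$ leads to $s_R$. At $s_L$, both actions lead to $g$. At $s_R$, action $1$ leads to $g$, but slips to $e$ with probability $\delta$. Action $2$ leads to $g'$, but slips to $g$ with probability $\delta$. The commands $(o,2,g)$ and $(o,2,g')$ are equally likely. The triple $x=(s_R,1,g)$ is critical, and $O(x)=\{1\}$. The two retention rules agree at every triple that the agent visits.

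The only way to reach $g'$ is to play action $2$ twice. Hence, for $n\geq1$, the agent does so with probability one under the command $g'$. Under the command $g$, let $p_n$ be the probability that it goes to $s_L$. Let $q_n$ and $r_n$ be the probabilities that it goes to $s_R$ and then plays $1$ and $2$, respectively. All three are positive at $n=1$. Applying (\ref{update}) at $(o,2,g)$ and at $x$ gives, for $n\geq1$,
\[
(p_{n+1},q_{n+1},r_{n+1})=\frac{\left(p_n,\ (1-\delta)q_n,\ \delta(1+r_n)\right)}{p_n+(1-\delta)q_n+\delta(1+r_n)}.
\]
It follows that $q_n\leq q_n/p_n=(1-\delta)^{n-1}q_1/p_1\rightarrow0$. The denominator is at most $1+\delta$, so $r_{n+1}\geq\delta/(1+\delta)$. Therefore, $\pi_n(1\mid x)=q_n/(q_n+r_n)\rightarrow0$, and $V_n(x)\rightarrow\delta$.
\end{proof}

Thus, neither policies nor values are continuous in general. The failure arises at a triple that an optimal agent is free to bypass. The next result shows that it can arise only at such triples. Say that $x$ is \textit{unavoidable} for a feasible command $c$ if every successful slip-free episode with command $c$ contains a retained segment with label $x$.

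\begin{proposition}
\label{unavoidable}If $x$ is unavoidable for some $c\in F\setminus R$, then for every $n\geq2$,
\[
\pi_n(O(x)\mid x)\geq Y_n(x)\geq1-\frac{5\eta}{2\mu(c)}.
\]
\end{proposition}

\begin{proof}
The first inequality follows from (\ref{bellman}), because $Y_n(x^a)=0$ for $a\notin O(x)$. For $n\geq2$, unavoidability and (\ref{half}) give
\[
T_{n-1}(x)\geq\mu(c)(1-\varepsilon)Y_{n-1}(c)\geq\tfrac25\mu(c).
\]
Now apply the second part of Lemma \ref{flow}.
\end{proof}

This accounts for the two special cases in which continuity was known. If every critical triple is a command, each of them is unavoidable for itself. If every critical triple has a unique optimal action, then each feasible command has exactly one successful slip-free episode, and every critical triple lies on one of these episodes. In both cases, all critical triples are unavoidable.\bigskip

\noindent\textit{Comment: Inexact training}. Suppose that (\ref{update}) holds only approximately, in the sense that for every $n$,
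\[
\tfrac12\sum_{x,a}\left\vert T_n(x)\pi_{n+1}(a\mid x)-T_n(x,a)\right\vert\leq\beta.
\]
Since $0\leq d\leq1$, the inequality between the two ends of (\ref{onestep}) survives if the error at $x$ is added to $B(x)$. Hence, the bounds in Lemma \ref{flow} and Propositions \ref{objective} and \ref{unavoidable} that are stated in terms of $\eta$ hold with $\eta=W\delta+\beta$. Only the error on the training distribution matters, and it does not accumulate across rounds. For instance, mixing each new policy with the uniform one, with weight $\xi$ on the latter, corresponds to $\beta=W\xi$.

\section{Analysis: Many Commands}

The threshold in Proposition \ref{objective} depends on the initial policy and on the probability of the rarest command. This section shows that neither dependence can be removed. It concerns the full and trailing rules.\bigskip

\noindent\textit{Example 4.1}

\noindent Let $\delta\in(0,\frac14]$ and $M\geq1$. The states are $o$, the intermediate states $s_k,t_k,z_k$ for $k=1,\ldots,M$, and the absorbing states $g_0,\ldots,g_M,e$. The function $\rho$ is the identity. The actions are $a_1,\ldots,a_M,b_1,\ldots,b_M$. Let
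\[
r_k=\exp(-\delta(M-k)/M)\geq1-\delta.
\]
The following table defines a kernel with noise $\delta$:
\[
\begin{array}{llll}
\text{State} & \text{Action} & \text{Skeleton} & \text{Slip}\\ \hline
o & a_k & s_k & \text{none}\\
o & b_k & z_k & \text{to }t_k\text{, with probability }\delta\\
s_k & a_k & g_k & \text{none}\\
s_k & \text{any other} & e & \text{to }g_k\text{, with probability }\delta/8\\
t_k & \text{any} & g_k & \text{none}\\
z_k & b_k & g_0 & \text{to }e\text{, with probability }1-r_k\\
z_k & \text{any other} & e & \text{to }g_k\text{, with probability }\delta
\end{array}
\]
There are $2M+1$ commands, all of them feasible. The \textit{driver} $(o,2,g_0)$ has probability $\nu$. Each \textit{target} $c_k=(o,2,g_k)$ has probability $w$. Each \textit{bystander} $(s_k,1,e)$ has probability $\kappa$. Target $k$ can succeed for sure by playing $a_k$ twice, so $V^{\ast}(c_k)=1$. Again, the two retention rules agree at every triple that is visited.

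Let $\pi_0$ be positive. For every $n\geq1$, the policy $\pi_n$ has the following properties:
\begin{itemize}
\item Bystander $k$ does not play $a_k$.
\item At $o$, the driver plays only the actions $b_k$, each with some probability $q_n(k)>0$. At $z_k$, it plays $b_k$.
\item At $o$, target $k$ plays only $a_k$ or $b_k$, the latter with positive probability. At $z_k$, it does not play $b_k$.
\end{itemize}
Indeed, none of the excluded actions can lead to the goal in question. It is therefore enough to check that the relevant counts $T_{n-1}$ are positive. For $n=1$, this holds because $\pi_0$ is positive. For larger $n$, it holds by induction. The bystanders and the driver supply their own counts. The driver's slips to $t_k$ supply the count of $b_k$ at $c_k$. Target $k$ supplies the count at $(z_k,1,g_k)$.

In particular, for $n\geq1$, only the driver ever reaches $g_0$. Its behavior therefore evolves autonomously:
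\begin{equation}
q_{n+1}(k)=\frac{q_n(k)r_k}{\sum_jq_n(j)r_j}. \label{driver}
\end{equation}

Fix $k$, and denote $u_n=\pi_n(a_k\mid c_k)$ and $v_n=\pi_n(a_k\mid s_k,1,g_k)$. Let $n\geq1$. At $c_k$, the count of $a_k$ is $wu_n(v_n+(1-v_n)\delta/8)$. The count of $b_k$ is at least $\delta(w(1-u_n)+\nu q_n(k))$, which is the contribution of slips to $t_k$. At $(s_k,1,g_k)$, the count of $a_k$ is $wu_nv_n$, and the bystander contributes $\kappa\delta/8$ to the other actions. Hence,
\begin{equation}
u_{n+1}\leq\frac{w\min\{1,v_n+\delta/8\}}{\delta\,(w(1-u_n)+\nu q_n(k))}\,u_n,\qquad v_{n+1}\leq\frac{8wu_n}{\kappa\delta}\,v_n. \label{target}
\end{equation}
Let $\bar u=\min\{\frac12,\kappa\delta/(16w)\}$. Say that target $k$ is \textit{trapped} in round $n\geq1$ if $u_n\leq\bar u$ and $v_n\leq\delta/8$. In this case, (\ref{target}) gives $u_{n+1}\leq u_n/2$ and $v_{n+1}\leq v_n/2$, whatever the value of $q_n(k)$. A trapped target thus remains trapped forever. Since $V_n(c_k)\leq u_n+2\delta$, it satisfies
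\begin{equation}
\limsup_nV_n(c_k)\leq2\delta. \label{trapped}
\end{equation}

The trap consists of two errors that sustain each other. The target avoids $s_k$ because it acts badly there. It acts badly there because it avoids $s_k$, so that the data at this state are dominated by the bystander's luck.

Now set $M=1$ and $\nu=w=\kappa=\frac13$. The skeleton and $\mu$ are then independent of $\delta$. Let $\pi_0$ play $a_1$ with probability $\xi$ at every triple. As $\xi\rightarrow0$, both $u_1$ and $v_1$ tend to zero, so the target is trapped for small $\xi>0$. Then $\liminf_nL_n\geq(1-2\delta)/3$. Consequently, no noise threshold works for all positive initial policies at once. $\square$\bigskip

In this example, the agent was placed in the trap by a bad initial policy. When there are many commands, it can get there from an excellent one.

\begin{proposition}
\label{many}Let $\delta\in(0,\frac14]$.

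(i) In every problem with at most $K$ commands and noise $\delta$, if $Y_0(c)\geq\frac12$ for all $c\in F$, then $L_n\leq13KW\delta$ for all $n\geq2$.

(ii) For every $K\geq3$, there is a problem with $N=2$, at most $K$ commands and noise $\delta$, and a positive $\pi_0$ that satisfies $Y_0(c)\geq\frac12$ and $V_0(c)>1-2\delta$ for every command, such that
\[
\liminf_nL_n\geq\tfrac1{64}\min\{1,K\delta\}.
\]

(iii) If $K\geq2\lceil4/\delta^2\rceil+1$, the problem and $\pi_0$ can instead be chosen so that $J_0>1-2\delta$ and $\limsup_nJ_n\leq4\delta$.
\end{proposition}

\begin{proof}
Under the assumption of part (i), every $c\in R$ has $\mu(c)\leq10\eta$. The claim follows from Proposition \ref{objective}. For the other parts, I use Example 4.1. The first two steps show that if
\begin{equation}
w\leq\nu\delta/4, \label{small}
\end{equation}
then there is a policy $\pi_0$ with the required properties from which every target is eventually trapped. Fix an integer $\ell$ such that $2^{-\ell}\leq\min\{\bar u,\delta/8\}$.\bigskip

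\noindent\textbf{Step 1}: If $q_n(k)\geq\frac12$ in $2\ell$ consecutive rounds $n\geq1$, then target $k$ is trapped.

\noindent\textbf{Proof}: By (\ref{target}) and (\ref{small}), in each of these rounds
\[
u_{n+1}\leq\frac{2w}{\nu\delta}u_n\leq\frac{u_n}{2}.
\]
After the first $\ell$ of them, $u_n\leq\bar u$. In each of the remaining $\ell$ rounds, (\ref{target}) therefore gives $v_{n+1}\leq v_n/2$. At the end, $u_n\leq\bar u$ and $v_n\leq\delta/8$.\bigskip

\noindent\textbf{Step 2}: There is a suitable $\pi_0$ under which the condition of Step 1 holds for every $k$.

\noindent\textbf{Proof}: Let $\sigma=\delta/M$. Choose an integer $D\geq4\ell$ such that $M\exp(-\sigma D/2)<1$. Define a policy $\pi^{\circ}$ as follows. Target $k$ plays $a_k$ twice. Bystander $k$ plays $b_k$. The driver selects $b_k$ with probability proportional to $\exp(-\sigma Dk^2)$, and repeats it at $z_k$. Elsewhere, $\pi^{\circ}$ is arbitrary. Every command has $Y^{\pi^{\circ}}(c)=1$ and $V^{\pi^{\circ}}(c)\geq(1-\delta)^2>1-2\delta$. Let $\pi_0$ mix $\pi^{\circ}$ with the uniform policy, with weight $\xi>0$ on the latter. For small $\xi$, it satisfies the requirements on $Y_0$ and $V_0$.

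The counts $T_0$ are continuous in $\xi$, and under $\pi^{\circ}$ only the driver reaches $g_0$. Together with (\ref{driver}), this implies that for each fixed $n\geq1$, as $\xi\rightarrow0$, $q_n$ converges to the distribution
\[
q_n^{\circ}(j)\ \propto\ \exp(-\sigma Dj^2)\,r_j^{\,n}\ \propto\ \exp\left(-\sigma D\left(j-\frac{n}{2D}\right)^2\right).
\]
Suppose that $2Dk\leq n<2Dk+2\ell$. Then $n/(2D)$ is within $\frac14$ of $k$, and at least $\frac34$ away from every other integer. Hence, $q_n^{\circ}(j)\leq\exp(-\sigma D/2)\,q_n^{\circ}(k)$ for every $j\neq k$, which gives $q_n^{\circ}(k)>\frac12$. Only finitely many pairs $(n,k)$ are involved, so all these inequalities hold for $q_n$ when $\xi$ is small enough.\bigskip

\noindent\textbf{Step 3}: Choosing the command distribution

\noindent\textbf{Proof}: For part (ii), let $M=\lfloor(K-1)/2\rfloor\geq K/4$, $w=\kappa=\min\{\delta/8,1/(4M)\}$ and $\nu=1-2Mw\geq\frac12$. Then (\ref{small}) holds. By (\ref{trapped}),
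\[
\liminf_nL_n\geq Mw(1-2\delta)\geq\min\{K\delta/64,1/8\}.
\]
For part (iii), let $M=\lceil4/\delta^2\rceil$, $\nu=\delta$, $\kappa=\delta/M$ and $w=(1-2\delta)/M$. Again, (\ref{small}) holds. The driver and the bystanders have total probability $2\delta$, so (\ref{trapped}) gives $\limsup_nJ_n\leq4\delta$.
\end{proof}

For any fixed maximal horizon $N\geq2$, the worst-case long-run loss from a good initial policy is therefore of exact order $\min\{1,K\delta\}$. The driver in the construction is always nearly optimal. It merely drifts from one good action to a slightly better one. However, each of these actions directs the driver's luck at a different target, and the damage outlasts the luck that caused it.

\section{Conditioning on Histories}

The trap in Example 4.1 relies on pooling. Rule (\ref{update}) combines the observations of all episodes that pass through $s_k$, regardless of how they got there. In this section, the agent keeps such observations apart. It conditions on the whole history of the episode, as a sequence model with an unrestricted context can (Chen et al.\ (2021)).

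Let $\tau_t=(s_0,a_0,\ldots,s_t)$ denote a history. A policy now has the form $\pi(a\mid\tau_t,c)$, where $c$ is the command. Let $P_n$ be the distribution of episodes under $\mu$ and $\pi_n$. For $c=(s,h,g)$, let $E_c$ be the event that the episode starts at $s$, has horizon $h$ and ends in a state that fulfills $g$, whichever goal was commanded. The events $E_c$ are disjoint.

\begin{definition}[Hindsight learning with histories]
The next policy is
\[
\pi_{n+1}(a\mid\tau_t,c)=P_n(a_t=a\mid\tau_t,E_c)
\]
if the conditioning event has positive probability, and it is uniform otherwise.
\end{definition}

This procedure uses the same examples as the trailing rule. Only the conditioning variables differ. The definitions of $V_n$, $Y_n$ and $L_n$ are as before. The value $V^{\ast}$ is unchanged, because an optimal policy does not need the history. Inequality (\ref{loss}) remains valid, with the same proof. The following example indicates what can be hoped for.\bigskip

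\noindent\textit{Example 5.1}

\noindent Let $N=1$, with a single initial state. The goal $g_k$ is commanded with probability $\mu_k>0$, for $k=0,\ldots,M$. Action $k$ fulfills $g_k$ for sure. An additional action is a lottery, which fulfills each $g_k$ with probability $\mu_k$. Fix $\theta\in(0,1)$. Let $\pi_0$ play the lottery with probability $\theta$ and action $k$ with probability $(1-\theta)\mu_k$, under every command.

A fraction $\theta$ of the occurrences of each goal is due to the lottery. Hence, under the command $g_k$, the policy $\pi_1$ plays the lottery with probability $\theta$ and action $k$ otherwise. This policy generates the same distribution of actions and outcomes as $\pi_0$. Therefore, for every $n\geq1$,
\[
V_n(g_k)=1-\theta+\theta\mu_k,\qquad L_n=\theta\Big(1-\sum_k\mu_k^2\Big).
\]
If $\mu_0=1-\delta$ and $\mu_k=\delta/M$ for $k\geq1$, the kernel has noise $\delta=\varepsilon$. As $\theta\rightarrow1$ and $M\rightarrow\infty$, the loss approaches $2\varepsilon-\varepsilon^2$. $\square$\bigskip

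To first order in $\varepsilon$, this is the worst case. In the next two results, $\zeta>0$ is a lower bound on the action probabilities of $\pi_0$. For the uniform policy, $\zeta=1/|A|$.

\begin{proposition}
\label{history}Suppose that the kernel has noise $\delta$. Under hindsight learning with histories, for every $m\geq1$,
\[
\frac1m\sum_{n=0}^{m-1}L_n\leq2\varepsilon+\frac{N\ln(1/\zeta)}{m}.
\]
In addition, $\liminf_nV_n(c)\geq1-\varepsilon-\varepsilon/\mu(c)$ for every $c\in F$.
\end{proposition}

\begin{proof}
Fix $c\in F$, and note that $Y_0(c)\geq\zeta^N$. Let $k_n(c)$ be the probability under $P_n$ that $E_c$ occurs without a slip, and let $l_n(c)=P_n(E_c)-k_n(c)$. Episodes in which $c$ itself is commanded give
\[
k_n(c)\geq(1-\varepsilon)\mu(c)Y_n(c).
\]
Since the events $E_c$ are disjoint, $\sum_cl_n(c)\leq\varepsilon$.

Suppose that $Y_n(c)>0$, so that $P_n(E_c)>0$. By the chain rule, every trajectory $\tau$ in $E_c$ that has positive probability satisfies
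\[
P_n(\tau\mid E_c)=\prod_t\pi_{n+1}(a_t\mid\tau_t,c)\,P_n(s_{t+1}\mid\tau_t,a_t,E_c)\leq\prod_t\pi_{n+1}(a_t\mid\tau_t,c).
\]
When $\tau$ is slip-free, the last product is the probability that $\pi_{n+1}$ generates $\tau$ in the skeleton under the command $c$. Summing over these trajectories yields
\begin{equation}
Y_{n+1}(c)\geq\frac{k_n(c)}{k_n(c)+l_n(c)}\geq\frac{Y_n(c)}{Y_n(c)+\gamma_n(c)},\qquad\gamma_n(c)=\frac{l_n(c)}{(1-\varepsilon)\mu(c)}. \label{ratio}
\end{equation}
By induction, $Y_n(c)>0$ and (\ref{ratio}) holds for all $n$.

Rearranging (\ref{ratio}) and using $z\geq1+\ln z$, we obtain
\[
\gamma_n(c)\geq\frac{Y_n(c)}{Y_{n+1}(c)}-Y_n(c)\geq1-Y_n(c)+\ln Y_n(c)-\ln Y_{n+1}(c).
\]
The logarithms telescope. Since $Y_m(c)\leq1$,
\[
\sum_{n=0}^{m-1}(1-Y_n(c))\leq\sum_{n=0}^{m-1}\gamma_n(c)+N\ln(1/\zeta).
\]
Multiply by $(1-\varepsilon)\mu(c)$ and sum over $c\in F$. The resulting right-hand side is at most $m\varepsilon+N\ln(1/\zeta)$. The first claim now follows from (\ref{loss}).

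For the second claim, let $\gamma=\varepsilon/((1-\varepsilon)\mu(c))$. The asserted bound equals $(1-\varepsilon)(1-\gamma)$, so we may assume that $\gamma<1$. By (\ref{ratio}), $1/Y_{n+1}(c)\leq1+\gamma/Y_n(c)$. Hence, $\limsup_n1/Y_n(c)\leq1/(1-\gamma)$. It remains to recall that $V_n\geq(1-\varepsilon)Y_n$.
\end{proof}

Inequality (\ref{ratio}) explains the contrast with Proposition \ref{many}. A command that is executed badly recovers at a geometric rate, unless the luck that it receives is comparable to its own probability. Keeping a command ruined thus requires a permanent supply of luck, and the total supply in each round is at most $\varepsilon$.

The last result makes no assumption about the kernel. For a command $c=(s,h,g)$, let $\mu(s,h)=\sum_{g'}\mu(s,h,g')$ and $\mu(g\mid s,h)=\mu(c)/\mu(s,h)$.

\begin{proposition}
\label{share}Let $\lambda$ be arbitrary. Under hindsight learning with histories, for every command $c=(s,h,g)$ and every $m\geq1$,
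\[
\Big(\prod_{n=1}^{m}V_n(c)\Big)^{1/m}\geq\zeta^{h/m}\,\mu(g\mid s,h)\,V^{\ast}(c).
\]
\end{proposition}

\begin{proof}
Assume that $V^{\ast}(c)>0$, as otherwise there is nothing to prove. For a trajectory $\tau$ of length $h$ from $s$, define
\[
\Lambda(\tau)=\prod_t\lambda(s_{t+1}\mid s_t,a_t),\qquad\Pi_n(\tau)=\prod_t\pi_n(a_t\mid\tau_t,c).
\]
Let $\Omega$ be the set of such trajectories that fulfill $g$ and have $\Lambda(\tau)>0$. The probability that the episode has horizon $h$ and trajectory $\tau$ is $\Lambda(\tau)\bar\Pi_n(\tau)$, where
\[
\bar\Pi_n(\tau)=\sum_{g'}\mu(s,h,g')\prod_t\pi_n(a_t\mid\tau_t,(s,h,g'))\geq\mu(c)\Pi_n(\tau).
\]
Denote $p_n=P_n(E_c)$ and $\Lambda_n(\tau)=\prod_tP_n(s_{t+1}\mid\tau_t,a_t,E_c)$, where conditional distributions on null events are chosen arbitrarily. By the chain rule, for $\tau\in\Omega$,
\begin{equation}
P_n(\tau\mid E_c)=\frac{\Lambda(\tau)\bar\Pi_n(\tau)}{p_n}=\Pi_{n+1}(\tau)\Lambda_n(\tau). \label{chain}
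\end{equation}
By induction on $n$, all the quantities in (\ref{chain}) are positive.

The factors of $\Lambda_n$ form a history-dependent transition kernel. Therefore, if $\Pi(\tau)$ is the product of the action probabilities of \textit{any} policy along $\tau$, then $\Pi\Lambda_n$ is a probability distribution over trajectories, and
\begin{equation}
\sum_{\tau\in\Omega}\Pi(\tau)\Lambda_n(\tau)\leq1. \label{mass}
\end{equation}

\noindent\textbf{Step 1}: $V_{n+1}(c)\geq p_n/\mu(s,h)$.

\noindent\textbf{Proof}: By (\ref{chain}) and Jensen's inequality,
\begin{align*}
V_{n+1}(c)&=\sum_{\tau\in\Omega}P_n(\tau\mid E_c)\frac{\Lambda(\tau)}{\Lambda_n(\tau)}\\
&\geq\Big(\sum_{\tau\in\Omega}P_n(\tau\mid E_c)\frac{\Lambda_n(\tau)}{\Lambda(\tau)}\Big)^{-1}=\frac{p_n}{\sum_{\tau\in\Omega}\bar\Pi_n(\tau)\Lambda_n(\tau)}.
\end{align*}
By (\ref{mass}), the last denominator is at most $\mu(s,h)$.\bigskip

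\noindent\textbf{Step 2}: Comparison with an optimal policy

\noindent\textbf{Proof}: Let $\Pi^{\ast}$ correspond to an optimal policy for $c$. Then $Q=\Pi^{\ast}\Lambda/V^{\ast}(c)$ is a probability distribution on $\Omega$. By Jensen's inequality and (\ref{mass}),
\[
\mathbb{E}_Q\ln\frac{\Lambda_n}{\Lambda}\leq\ln\frac{\sum_{\tau\in\Omega}\Pi^{\ast}(\tau)\Lambda_n(\tau)}{V^{\ast}(c)}\leq-\ln V^{\ast}(c).
\]
By (\ref{chain}), $\Pi_{n+1}/\Pi_n\geq\mu(c)\Lambda/(p_n\Lambda_n)$ on $\Omega$. Taking logarithms and expectations, and using Step 1,
\[
\mathbb{E}_Q\ln\Pi_{n+1}-\mathbb{E}_Q\ln\Pi_n\geq\ln\frac{\mu(c)V^{\ast}(c)}{p_n}\geq\ln\frac{\mu(g\mid s,h)V^{\ast}(c)}{V_{n+1}(c)}.
\]
Sum over $n=0,\ldots,m-1$. Since $\Pi_m\leq1$ and $\Pi_0\geq\zeta^h$, the left-hand side adds up to at most $h\ln(1/\zeta)$. Rearranging gives the result.
\end{proof}

Thus, on average over time, each goal attains a fraction of its optimal value that is at least the frequency with which it is requested. Example 5.1 shows that this fraction cannot be improved for any distribution over goals, since $V^{\ast}(g_k)=1$ and $V_n(g_k)\rightarrow\mu_k$ as $\theta\rightarrow1$. Rule (\ref{update}) has no such guarantee under full or trailing retention. At the end of Example 4.1, the target has $\mu(g_1\mid o,2)=\frac12$ and optimal value $1$, yet its long-run value is at most $2\delta$.

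Two questions remain. I do not know whether the bound $2\varepsilon$ in Proposition \ref{history} holds for $\limsup_nL_n$, as opposed to the time average. Nor have I determined the optimal dependence on $N$ in Proposition \ref{many}.

\section{Relation to Other Guarantees}

The model and the continuity problem are due to \v{S}trupl et al.\ (2025). Proposition \ref{objective} establishes their conclusion about the objective without their special conditions and without regularization. Proposition \ref{policy} shows that their conclusions about policies and values do not extend to the general case. Ghosh et al.\ (2021) had earlier shown that hindsight learning optimizes a lower bound on the objective, and gave a performance guarantee for deterministic environments.

That hindsight learning can be suboptimal in stochastic environments was shown by \v{S}trupl et al.\ (2022), Paster et al.\ (2022) and Eysenbach et al.\ (2022). The last of these papers also shows that iteration can lower performance, and proposes a modified algorithm. What Proposition \ref{many} adds is that the deterioration can be almost total, at horizon two and under arbitrarily small noise.

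The closest antecedent of Lemma \ref{flow} is Theorem 1 of Brandfonbrener et al.\ (2022). It concerns a single round of return-conditioned learning in a nearly deterministic environment. Its error bound is proportional to the noise divided by the probability that the data contain the desired return. The second part of Lemma \ref{flow} is a bound of the same kind. The first part charges the errors of all commands to one common budget, and expresses their coverage in terms of the agent's own performance. This is why coverage disappears from the bound from the second round onward.

Step 1 in the proof of Proposition \ref{share} is a finite-horizon, history-dependent version of Proposition 3.2 of Eysenbach et al.\ (2022), which says that conditioning on an outcome improves on the average behavior that generated the data. When $N=1$ and there is a single initial state, hindsight learning under the trailing rule reduces to the EM algorithm for mixture weights. The telescoping logarithms in Section 5 follow the classical analysis of such iterations (Csisz\'{a}r and Tusn\'{a}dy (1984)).

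Finally, the diagonal rule discards all failures. It is a form of reward-weighted regression, or success conditioning, whose convergence is studied by Brun and Sun (2026). Under that rule, different goals do not share data. The negative results of this paper concern the full and trailing rules, under which they do.

\section{Conclusion}

An agent that imitates its own outcomes mistakes some luck for skill. The long-run cost of this mistake depends on how the agent's behavior feeds back into its data. In any given problem, and from any given positive policy, the feedback is benign when the noise is small enough. Commands that are executed well keep producing the evidence that sustains them, and the loss stays proportional to the noise. Large errors can persist, but only at triples that the agent is able to bypass.

For a given noise level and many commands, the outcome depends on what the agent conditions on. If it conditions on the current state, errors at successive decisions can sustain each other after their cause is gone, and they can spread to almost all commands. If it conditions on the history, an error lasts only as long as luck keeps supporting it, and the average loss remains within twice the noise per episode.

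\end{document}
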